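\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Mean transverse momenta of secondaries from the multiplicity
distribution in two component model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean transverse momentum at fixed multiplicity, $\av{p_T}_N$, is
calculated in a class of multi-pomeron models which includes both mini-jet
production and the hardening of the spectra with the pomeron density. The
unknown distribution over the number of cut pomerons is eliminated exactly.
This gives upper and lower bounds on $\av{p_T}_N$ in terms of the observed
multiplicity distribution; for power-law hardening they can be refined to
any accuracy. The factorized energy extrapolation used earlier is shown to
fail asymptotically for independent pomerons, unless one pomeron carries a
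finite fraction of the multiplicity. With two constants taken from inclusive
ALICE data and one normalization, the bounds reproduce the rise of
$\av{p_T}_N$ measured by CMS at 7 TeV. A prediction for 14 TeV is given.
\end{abstract}

\maketitle

In Regge theory an inelastic high energy collision is a superposition of
several cut pomerons. The probability to cut a given number of them depends
on the proton profile, on its diffractive eigenstates and on the enhanced
diagrams, and is poorly known. The AGK rules~\cite{AGK} remove much of this
uncertainty from the single particle inclusive cross section. It returns as
soon as the events are selected by their charged multiplicity, $N$.

The spectra of secondaries are well described by the {\em two component}
form~\cite{BRo}
\begin{equation}
\label{eq:two}
\frac{d\sigma}{p_Tdp_T}=A_e\,e^{-E_{Tkin}/T_e}
+\frac{A}{\left(1+p_T^2/(nT^2)\right)^{n}},
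\end{equation}
where $E_{Tkin}$ is the transverse kinetic energy and the power-like term is
attributed to mini-jets. Bylinkin and Ryskin~\cite{BR} found that the
power-like and exponential yields grow as $N^{1.3}$ and $N^{0.9}$ at 200 GeV.
They explained this qualitatively by a mini-jet bias: a harder pomeron gives
more hadrons. Multiplying the fitted functions of $N$ by fitted powers of the
energy, they predicted $\av{p_T}_N$ at the LHC.

More detailed descriptions exist. The parametrization of the inclusive
spectra was developed in~\cite{BCR}. Trainor~\cite{Tr} describes $\av{p_T}_N$
accurately with an empirical hard yield, quadratic in the soft one. The
multi-pomeron exchange model~\cite{MPE} adopts quasi-eikonal weights, lets
$\av{p_T^2}$ grow as a power of the number of pomerons, and fits this power
to $\av{p_T}_N$ at each energy. Luna and Ryskin~\cite{LR} obtain the
multiplicity dependence of a hard yield from a multi-channel eikonal, and
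find the multiplicity distribution to be very sensitive to the diffractive
eigenstates. The superposition of a fixed number of sources was treated
in~\cite{Mr}, and the mini-jet bias was studied with an event generator
in~\cite{We}. The idea that one density law controls both the energy and the
multiplicity dependence is known from geometrical scaling~\cite{MP} and from
heavy ion collisions~\cite{GGO}.

Below we show that neither the multi-pomeron weights nor an ansatz for the
dependence on $N$ is needed. Once the emission law is specified, all the
required information about the weights is contained in the topological cross
sections, $\sigma_N$. The method combines Robbins' elimination of an unknown
Poisson mixture~\cite{Rob} with the recursions for compound Poisson sums used
in risk theory~\cite{Pan}. To our knowledge the resulting bounds
(\ref{eq:main}), the high energy statements which follow them and the
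comparison with the data are new.\\

Let us first define the class of models. A collision is characterized by
$\Lambda>0$, the expected multiplicity in the acceptance. It is distributed
with an {\em arbitrary} cross section $d\sigma(\Lambda)$. The moments
$I_a=\int\Lambda^a d\sigma$ and the sums over $k$ which appear below are
supposed to be finite. We make two assumptions.

(i) At fixed $\Lambda$ the numbers $n_k$ of emitters which give $k\geq1$
accepted hadrons are independent Poisson variables with the means
$\Lambda\kappa_k/k$. The $\kappa_k$ do not depend on $\Lambda$, and
$\sum_k\kappa_k=1$, $\kappa_1>0$.

(ii) Given $\Lambda$ and all the $n_k$, a hadron from an emitter of size $k$
has the mean transverse momentum $\tau_k h(\Lambda)$, with $\tau_k>0$.

Thus $N=\sum_k kn_k$. At fixed $\Lambda$ its distribution, $p_N(\Lambda)$,
has the mean $\Lambda$ and the variance $\bar k\Lambda$, where
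$\bar k=\sum_k k\kappa_k$. The observed cross sections are
$\sigma_N=\int p_N\,d\sigma$, $N\geq1$. The growth of $\tau_k$ with $k$ is the
mini-jet bias. The function $h$ describes the hardening in a dense
configuration, caused for example by the absorption of low $k_t$ gluons or by
colour reconnection. The two components of~(\ref{eq:two}) may have different
$\tau_k$ and $h$. The mean momentum is then a sum of terms of the form (ii),
and the bounds below apply term by term.

There are two ways to read (i). In any multi-channel eikonal the number of
cut pomerons at a fixed impact parameter and for fixed eigenstates is
Poissonian, with the mean equal to the opacity $\Omega$. Let one pomeron give
$k$ hadrons with the probability $g_k$, and $\mu$ hadrons on average. Then the
emitter is the whole pomeron, $\Lambda=\mu\Omega$ and $\kappa_k=kg_k/\mu$.
Alternatively, the emitters are resonances and mini-jets, and $\Lambda$ is any
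function of the number of cut pomerons, which may have any distribution. The
model of~\cite{MPE} is the case $\kappa_1=1$ with $h$ a power of $\Lambda$.
Models where the emitter sizes change with the density are not covered.

Denote by $\E$ the average at fixed $\Lambda$. A Poisson variable obeys
$\E[n_kF(n_k)]=\E[n_k]\,\E[F(n_k+1)]$, and one more emitter shifts $N$ by $k$.
Therefore
\begin{equation}
\label{eq:palm}
\E\left[kn_k\,\mathbf 1_N\right]=\Lambda\,\kappa_k\,p_{N-k}(\Lambda),
\end{equation}
where $\mathbf 1_N$ selects the events of multiplicity $N$. So, for a hadron
taken at random from the whole sample, the variables $(\Lambda,k,N)$ have the
distribution $\kappa_k\,p_{N-k}(\Lambda)\,\Lambda\,d\sigma/I_1$. In other
words, such a hadron sees the multiplicity
\begin{equation}
\label{eq:split}
N=k+N^*,
\end{equation}
where the size $k$ of its own emitter is independent of $\Lambda$ and of the
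remainder $N^*$.\\

We start with the energy dependence. Averaging~(\ref{eq:split}) gives
\begin{equation}
\label{eq:M}
M\equiv\frac{\av{N^2}}{\av{N}}=\bar k+r,\qquad r\equiv\frac{I_2}{I_1}.
\end{equation}
For $h=\Lambda^\gamma$ the inclusive mean momentum is
$\av{p_T}=\bar\tau I_{1+\gamma}/I_1$, where $\bar\tau=\sum_k\kappa_k\tau_k$.

We call the evolution {\em self-similar} if a change of energy only rescales
$\Lambda$ and the normalization of $d\sigma$. This holds for
$\Omega_{ij}=c_ic_j\Omega_0(s)\exp[-b^2/4B(s)]$, with any number of eigenstates
of fixed weights and couplings $c_i$. The variable $x=\Lambda/r$ then has an
energy independent distribution under the weight $\Lambda\,d\sigma/I_1$, and
\begin{equation}
\label{eq:incl}
\av{p_T}=c\,\bar\tau\,(M-\bar k)^\gamma ,
\end{equation}
where the constant $c$ is the mean of $x^\gamma$. If $\bar\tau$ does not depend
on energy, $\gamma$ can be read off from the inclusive data. Note that the
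relevant variable is $M-\bar k$ and not $\av N$.

For the numerical estimates we take the simplest case, a Poisson pomeron:
\begin{equation}
\label{eq:kappa}
\kappa(z)\equiv\sum_k\kappa_kz^k=z\,e^{\mu(z-1)},\qquad\bar k=1+\mu,
\end{equation}
with $\tau_k=\tau$ and with $\mu$, $\tau$ constant over the LHC range. A
one-channel Gaussian eikonal, as in~\cite{KTM}, is used to calibrate $\mu$,
and for nothing else. There $d\sigma=4\pi B\,d\Omega/\Omega$ for
$\Omega<\Omega_0$, so that $r=\mu\Omega_0/2$. In the events with $N>0$
\begin{equation}
\label{eq:Ein}
\av N=\frac{2r}{\mathrm{Ein}\left[2r(1-e^{-\mu})/\mu\right]},
\end{equation}
where $\mathrm{Ein}(y)=\int_0^y(1-e^{-t})\,dt/t$.

The ALICE data~\cite{ALICE} are collected in Table~\ref{tab:1}. The 13 TeV
multiplicity moments fix $\mu$, and the values of $\av{p_T}$ at the two extreme
energies fix $\gamma$:
\begin{equation}
\label{eq:par}
\mu=2.5,\qquad\gamma=0.181\pm0.015 .
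\end{equation}
The error is the experimental one at fixed $\mu$. The other four values of
$\av N$ are reproduced within $0.7\%$. The three intermediate values of
$\av{p_T}$ agree within $0.4\%$, though this tests only an interpolation.\\

\begin{table*}
\caption{\label{tab:1}ALICE $pp$ data~\cite{ALICE} for $|\eta|<0.8$,
$0.15<p_T<10$ GeV, compared with (\ref{eq:Ein}) and (\ref{eq:incl}). $D$ is the
standard deviation of $N$, and $r=\av N+D^2/\av N-3.5$. Asterisks mark the
input.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\sqrt s$ (TeV)&$\av N$, data&$D$, data&$r$&$\av N$, Eq.~(\ref{eq:Ein})&
$\av{p_T}$, data (MeV)&Eq.~(\ref{eq:incl}) (MeV)\\
\hline
2.76&$7.18\pm0.24$&$6.05\pm0.17$&8.78&7.19&$589.7\pm2.6$&$589.7^*$\\
5.02&$8.21\pm0.10$&$7.20\pm0.08$&11.02&8.26&$612.2\pm2.7$&614.6\\
7&$8.86\pm0.12$&$7.88\pm0.11$&12.37&8.89&$627.1\pm1.6$&627.6\\
8&$9.05\pm0.22$&$8.11\pm0.18$&12.82&9.09&$631\pm5$&631.6\\
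13&$10.31\pm0.09$&$9.48\pm0.07$&15.53&$10.31^*$&$654.0\pm1.0$&$654.0^*$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We turn now to a fixed multiplicity. Define
$W_a(j)=\int\Lambda^a p_j(\Lambda)\,d\sigma$, so that $W_0(j)=\sigma_j$. Sum
(\ref{eq:palm}) over $k$, multiply by $\Lambda^a$ and integrate. This gives
\begin{equation}
\label{eq:rec}
j\,W_a(j)=\sum_{k=1}^{j}\kappa_k\,W_{a+1}(j-k),\qquad j\geq1 .
\end{equation}
Since $\kappa_1>0$, these equations are solved one after another for
$W_{a+1}(0),W_{a+1}(1),\dots$ By induction, for an integer $a\geq1$ the quantity
$W_a(j)$ is a linear combination of $\sigma_1,\dots,\sigma_{j+a}$ whose
coefficients depend only on the $\kappa_k$. Hence
\begin{equation}
\label{eq:R}
R_a=\frac1{N\sigma_N}\sum_{k=1}^{N}\kappa_k\tau_k\,W_{a+1}(N-k)
\end{equation}
is known from $\sigma_1,\dots,\sigma_{N+a}$ for $a=0,1,\dots$ Let $\tilde R_a$
be the same sum without the term $k=N$. It is known for $a=-1$ too, since the
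unobserved $\sigma_0$ does not enter it.

Our main result is the following. {\em Assume (i) and (ii), with $h\geq0$
concave and $\Lambda h(\Lambda)$ convex. Then for every $d\sigma(\Lambda)$ and
every $N\geq2$}
\begin{equation}
\label{eq:main}
\tilde R_0\;h\!\left(\frac{\tilde R_0}{\tilde R_{-1}}\right)
\;\leq\;\av{p_T}_N\;\leq\;
R_0\;h\!\left(\frac{R_1}{R_0}\right).
\end{equation}
The conditions on $h$ are met by $\Lambda^\gamma$ with $0\leq\gamma\leq1$, by
$\ln(1+\Lambda/\Lambda_0)$, by $\Lambda/(\Lambda+\Lambda_0)$ and by their
positive combinations.

To prove~(\ref{eq:main}), multiply~(\ref{eq:palm}) by $\tau_kh(\Lambda)$, sum
over $k$ and integrate. We get $\av{p_T}_N=\int h\,d\rho$ with the positive
measure
\begin{equation}
\label{eq:rho}
d\rho=\frac{\Lambda\,d\sigma}{N\sigma_N}
\sum_{k=1}^{N}\kappa_k\tau_k\,p_{N-k}(\Lambda),
\end{equation}
whose moments are $\int\Lambda^ad\rho=R_a$. Jensen's inequality for the concave
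$h$ and the probability measure $d\rho/R_0$ is the upper bound. Next, drop the
term $k=N$ in~(\ref{eq:rho}) and call the rest $d\tilde\rho$. This can only
decrease the integral. Jensen's inequality for the convex $\Lambda h$ and the
probability measure $d\tilde\rho/(\Lambda\tilde R_{-1})$ gives
\begin{equation}
\int h\,d\tilde\rho\;\geq\;\tilde R_{-1}\cdot
\frac{\tilde R_0}{\tilde R_{-1}}\,
h\!\left(\frac{\tilde R_0}{\tilde R_{-1}}\right),
\end{equation}
which is the lower bound.

For $\kappa_1=1$ and $h=\Lambda^\gamma$ the result is especially simple:
\begin{equation}
\label{eq:simple}
\left[\frac{N\sigma_N}{\sigma_{N-1}}\right]^\gamma
\leq\frac{\av{p_T}_N}{\tau_1}\leq
\left[\frac{(N+1)\sigma_{N+1}}{\sigma_N}\right]^\gamma .
\end{equation}
Where $\sigma_N$ falls exponentially, the two sides differ by the factor
$(1+1/N)^\gamma$, that is by $0.9\%$ for $N=20$ and $\gamma=0.18$. To this
accuracy, all sets of multi-pomeron weights which reproduce $\sigma_N$ give the
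same $\av{p_T}_N$ in the model of~\cite{MPE}.

The remaining gap can be closed. {\em For $h=\Lambda^\gamma$, $0<\gamma<1$, any
$N\geq1$ and any $m\geq1$, the cross sections $\sigma_1,\dots,\sigma_{N+2m}$
determine an upper and a lower bound on $\av{p_T}_N$, and both converge to it
as $m\to\infty$.}

Indeed, the $m$-point Gauss rule of a positive measure on $(0,\infty)$ is fixed
by its moments of orders $0,\dots,2m-1$ and reproduces them. The integral of $f$
minus the Gauss sum equals the integral of the Hermite remainder
$f^{(2m)}(\xi)\prod_i(\Lambda-\Lambda_i)^2/(2m)!$, where $\Lambda_i>0$ are the
nodes~\cite{Sz}. (If the measure has at most $m$ points of support, the rule is
the measure itself.) Apply the rule of $d\rho$ to $f=\Lambda^\gamma$, for which
$f^{(2m)}<0$. This is an upper bound built from $R_0,\dots,R_{2m-1}$. Apply the
rule of $\Lambda\,d\rho$ to $f=\Lambda^{\gamma-1}$, for which $f^{(2m)}>0$. This
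is a lower bound built from $R_1,\dots,R_{2m}$.

As for the convergence, $p_j(\Lambda)$ is a polynomial times
$\exp(-\Lambda\sum_k\kappa_k/k)$. Both measures therefore have a finite
exponential moment and are determined by their moments, so the Gauss rules
converge to them weakly~\cite{Bi}. The upper bounds converge because the first
moment is fixed, which makes $\Lambda^\gamma$ uniformly integrable. The lower
bounds never exceed the true value, and by Fatou's lemma their lower limit is
not below it.\\

Let us apply this to the mechanism proposed in~\cite{BR}, that is to
independent identical pomerons with a mini-jet bias. Now $h=1$ and
$\av{p_T}_N=R_0$ exactly. By (\ref{eq:rec}) and (\ref{eq:R}), both $N\sigma_N$
and $N\sigma_N\av{p_T}_N$ are convolutions with $W_1$, and so
\begin{equation}
\label{eq:agk}
\frac{\sum_NN\sigma_N\av{p_T}_Nz^N}{\sum_NN\sigma_Nz^N}
=\frac{\sum_k\kappa_k\tau_kz^k}{\sum_k\kappa_kz^k},\quad 0<z\leq1 .
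\end{equation}
At $z=1$ this is the AGK cancellation. For other $z$ it is a strongly intensive
generating function of the kind introduced in~\cite{Sa}.

The extrapolation of~\cite{BR} takes the ratio of the power-like to the
exponential yield in the form $u(s)N^\delta$, with $\delta=0.4$. Suppose that
the probability for a hadron to be power-like depends on $k$ and $s$, but not on
$\Lambda$. Let $\bar k_{pow}$ and $\bar k_{exp}$ be the mean values of $k$ seen
by the two kinds of hadrons. Let the evolution be self-similar, with $x$ not
concentrated at one point. {\em Then the form $u(s)N^\delta$ with a fixed
$\delta>0$ is impossible as $r\to\infty$ if $\bar k_{pow}/r\to0$ and
$\bar k_{exp}/r\to0$.}

To see this, note that $N^*$ in~(\ref{eq:split}) has the same distribution for
both kinds of hadrons. The mean of $(N^*-\Lambda)^2/r^2$ is $\bar k/r\to0$, and
$k/r\to0$ in the mean. Hence the two distributions of $N/r$, $P_{pow}$ and
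$P_{exp}$, both tend to the distribution of $x$. Choose the intervals
$J=[x_1,x_2]$ and $J'=[x_3,x_4]$, with $0<x_1<x_2<x_3<x_4$, which have positive
limiting probabilities and no atoms at the ends. The assumed form means that
$P_{pow}\propto N^\delta P_{exp}$, so
\begin{equation}
\frac{P_{pow}(J')}{P_{pow}(J)}\geq
\left(\frac{x_3}{x_2}\right)^{\delta}\frac{P_{exp}(J')}{P_{exp}(J)} .
\end{equation}
In the limit this reads $1\geq(x_3/x_2)^\delta$, a contradiction.

The correct asymptotic law follows from the next estimate. {\em For
$h=\Lambda^\gamma$, $0\leq\gamma\leq1/2$, and every $d\sigma$,}
\begin{equation}
\label{eq:asym}
\frac{\sum_NN\sigma_N\left|\av{p_T}_N-\bar\tau N^\gamma\right|}
{\sum_NN\sigma_N\av{p_T}_N}
\leq\left(\frac v{\bar\tau}+\sqrt{\bar k}\right)
\frac{I_{\gamma+1/2}}{I_{\gamma+1}},
\end{equation}
{\em where} $v^2=\sum_kk\kappa_k(\tau_k-\bar\tau)^2$.

For the proof put $U=\sum_kk(\tau_k-\bar\tau)n_k$, so that $\E U=0$ and
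$\E U^2=v^2\Lambda$. By (ii) the numerator in~(\ref{eq:asym}) does not exceed
\begin{equation}
\int d\sigma\;\E\left|\Lambda^\gamma U
+\bar\tau N(\Lambda^\gamma-N^\gamma)\right| .
\end{equation}
The first term contributes at most $vI_{\gamma+1/2}$. Since
$|y^\gamma-1|\leq|y-1|$, we have
$N|\Lambda^\gamma-N^\gamma|\leq N^\gamma|N-\Lambda|$. By the Schwarz inequality
and $\E N^{2\gamma}\leq\Lambda^{2\gamma}$, the average of the last expression is
at most $\Lambda^\gamma(\bar k\Lambda)^{1/2}$. The denominator equals
$\bar\tau I_{\gamma+1}$, and~(\ref{eq:asym}) follows.

For self-similar evolution with bounded $v/\bar\tau$ and $\bar k$, the right
hand side falls as $r^{-1/2}$. Thus, in the mean,
\begin{equation}
\av{p_T}_N/\av{p_T}\to c^{-1}(N/r)^\gamma .
\end{equation}
The mini-jet bias drops out, and for $\gamma=0$ the curve becomes flat. For
$\gamma>0$ we get a scaling in the relative multiplicity, similar to the one
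observed by ALICE~\cite{ALICE} in the variable $N/\av N$. At the LHC $r^{-1/2}$
is not yet small, so for numbers one has to use~(\ref{eq:main}).\\

It remains to check whether the constants~(\ref{eq:par}), obtained without any
data on $\av{p_T}_N$, give the observed multiplicity dependence. CMS~\cite{CMS}
has tabulated $\av{p_T}$, the mean multiplicity and the number of events in five
bins of $N$ at 7 TeV, for $|\eta|<2.4$ and $p_T>0.25$ GeV.

The recursion~(\ref{eq:rec}) amplifies point-to-point noise and should be
applied to a smooth $\sigma_N$. We approximate it locally by
$\sigma_j\propto z^{-j}$, $z=e^\lambda$, and neglect the emitters with $k\geq N$.
From here on the numbers are therefore estimates of the bounds. Substitution
shows that~(\ref{eq:rec}) with the kernel~(\ref{eq:kappa}) is solved by
$W_1(j)=\sigma_j(j+1+\mu z)/\kappa(z)$. For $\tau_k=\tau$ one has $R_0=\tau$,
$R_1=\tau W_1(N)/\sigma_N$ and $\tilde R_{-1}=\tau\kappa(z)/N$. Then
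(\ref{eq:main}) becomes
\begin{gather}
\label{eq:local}
\tau\Lambda_-^\gamma\lesssim\av{p_T}_N\lesssim\tau\Lambda_+^\gamma,\\
\Lambda_-=\frac{N}{\kappa(z)},\qquad
\Lambda_+=\frac{N+1+\mu z}{\kappa(z)} .\nonumber
\end{gather}

The slope $\lambda$ in a bin of $L$ integers follows from the distance between
the bin centre and the tabulated mean, which equals
$\frac L2\coth\frac{L\lambda}2-\frac12\coth\frac\lambda2$. The value of $\mu$
must be converted to the CMS acceptance. By~(\ref{eq:M}), $M-1$ is proportional
to $\mu$ at a fixed energy, for any distribution of $\Omega$. The CMS table gives
$M\simeq39.7$ if the slope of the first bin is continued down to $N=1$, while
ALICE has $M=15.87$ at 7 TeV. Hence $\mu=2.5\cdot38.7/14.87=6.5$. Since the $p_T$
thresholds differ, $\tau$ is normalized in the middle bin, which gives
$\tau=0.4065$ GeV.

\begin{table*}
\caption{\label{tab:2}The estimate~(\ref{eq:local}) with $\gamma=0.181$,
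evaluated at the mean multiplicity of each bin, and the CMS data~\cite{CMS} at
7 TeV. The asterisk marks the normalization. The last two columns give the
prediction for 14 TeV in the same acceptance. Momenta are in GeV.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
bin&$N$&$\lambda$&$\Lambda_-$&$\Lambda_+$&Eq.~(\ref{eq:local})&CMS&
$N'$&$\av{p_T}_{N'}$ at 14 TeV\\
\hline
11--30&18.9&0.049&13.0&18.4&0.647--0.688&$0.68\pm0.01$&23&0.68--0.71\\
31--50&38.8&0.052&26.0&31.3&0.733--0.758&$0.75\pm0.01$&46&0.77--0.79\\
51--80&61.4&0.057&39.6&44.7&0.791--0.809$^*$&$0.80\pm0.01$&73&0.83--0.84\\
81--110&90.6&0.070&52.7&57.4&0.833--0.846&$0.85\pm0.01$&106&0.87--0.88\\
111--140&120&0.080&64.5&68.8&0.864--0.874&$0.88\pm0.01$&138&0.90--0.91\\
\end{tabular}
\end{ruledtabular}
\end{table*}

As Table~\ref{tab:2} shows, the other four intervals all overlap with the data.
The ratio of the last bin to the first is expected to lie between 1.26 and 1.35,
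and the measured value is $1.29\pm0.02$. The agreement is not automatic.
Table~\ref{tab:1} gives $\av{p_T}\propto\av N^{0.286}$, and using this power
directly at fixed energy would lead to the ratio 1.70.

The accuracy of this comparison is a few percent. The error of $\gamma$ changes
the ratio by $2\%$. The event numbers in neighbouring bins suggest slopes which
differ from those in the table by up to 0.01, and such a shift changes
$\av{p_T}_N$ by $1.4\%$. Taking $\mu=1.5$ or $3.5$ in the ALICE acceptance, and
redetermining $\gamma$, moves the central ratio from 1.30 to 1.37 or 1.25. We
have also neglected the dependence of $\gamma$ on the $p_T$ threshold. We do not
claim a closer description than that of the direct fits~\cite{Tr,MPE}; the gain
is that the shape is not fitted. The simple case~(\ref{eq:kappa}) was chosen
with the data already known. Its success does not exclude a mini-jet bias or an
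energy dependence of $\bar\tau$, whose effects may partly compensate each other.

The same approximation yields a prediction for a higher energy. At fixed
$\Lambda$ the generating function of $N$ is $e^{\Lambda\phi(z)}$, with
$\phi(z)=(e^{\mu(z-1)}-1)/\mu$. An exponential
$d\sigma\propto e^{-\phi_0\Lambda}d\Lambda$ thus gives a pole at $\phi(z)=\phi_0$,
that is $\sigma_N\propto z^{-N}$. Stretching $\Lambda$ by a factor $q$ divides
$\phi_0$ by $q$. So the point $(N,z)$ goes over to $(N',z')$, where
\begin{equation}
\phi(z')=\phi(z)/q,\qquad N'=q\,\Lambda_-\,\kappa(z') .
\end{equation}
Table~\ref{tab:1} gives $r\propto(\sqrt s)^{0.368}$, and hence $q=1.29$ between 7
and 14 TeV. The values obtained from~(\ref{eq:local}) at $(N',z')$ are listed in
Table~\ref{tab:2}.\\

To summarize, under the assumptions (i) and (ii) the multi-pomeron weights can be
removed from $\av{p_T}_N$ in favour of the measured multiplicity distribution.
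The bounds~(\ref{eq:main}) hold at any energy, for any proton profile and any set
of diffractive eigenstates. The mini-jet bias alone cannot support the factorized
extrapolation of~\cite{BR} when the number of pomerons becomes large, whereas
hardening with the density leads to a scaling law. The exponent of this hardening
is not derived here from QCD. Taken from the energy dependence of the inclusive
data, it accounts for the rise of $\av{p_T}_N$ from $N\simeq19$ to $N\simeq120$ at
7 TeV.

\end{document}
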